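\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Hitting times in the critical dimension for non-Gaussian random fields and non-linear stochastic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a rough random field on Wiener space which satisfies the usual two-point estimates of the Malliavin calculus does not hit points in its critical dimension. More generally, it misses every set of $\sigma$-finite critical packing measure. No Gaussian approximation, Markov property or local nondeterminism is assumed. We apply this criterion to semilinear wave systems with fractional-colored noise and to wave systems with degenerate multiplicative noise.
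\end{abstract}

\section{Introduction}

The potential theory of stochastic partial differential equations (SPDEs) asks which deterministic sets are visited by the solution of a system. Clarke De la Cerda and Tudor \cite{CT} studied this question for the linear case $b=0$ of the system
\begin{equation}\label{frac}
\frac{\partial^2u_i}{\partial t^2}(t,x)=\Delta u_i(t,x)+b_i(u(t,x))+\dot W_i(t,x),\qquad t\ge0,\ x\in\R^d,\ 1\le i\le k,
\end{equation}
where the noise is fractional in time with index $H>\frac12$ and has spatial covariance $|x-y|^{-\beta}$. From sharp estimates on the increments and the Gaussian criterion of \cite{BLX} one obtains
\begin{equation}\label{known}
C^{-1}\mathrm{Cap}_{k-Q}(A)\le P(u(I)\cap A\neq\emptyset)\le C\,\mathcal H_{k-Q}(A),\qquad Q=\frac{2(d+1)}{2H+1-\beta}.
\end{equation}
Thus points are hit when $k<Q$ and are polar when $k>Q$. For a point in the critical dimension $k=Q$, or for a set of positive finite $\mathcal H_{k-Q}$ measure, (\ref{known}) does not decide the question.

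The critical case has been treated by methods which use the particular structure of the field. Multiparameter martingales settle it for the Brownian sheet \cite{KS} and for hyperbolic systems in the plane with an elliptic noise coefficient \cite{DN}. The covering arguments of Talagrand \cite{T1,T2} were extended in \cite{DMX1} to Gaussian fields with a decomposition into independent frequency bands, and in \cite{HLX} to a class of Gaussian fields with stationary increments. For non-linear heat systems, a local Gaussian approximation shows that almost all points are polar in dimension six \cite{DMX2}; the extension to all points was announced in the preprint \cite{LX}, and sharp upper bounds for the heat equation are studied in \cite{DNP}. The general tool for non-Gaussian fields is the Malliavin calculus. It has been used through estimates on densities \cite{DKN,DS,DP}, which lose an arbitrarily small amount in the dimension of the Hausdorff measure and leave the critical case open.

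The purpose of this paper is to show that the Malliavin estimates decide the critical case by themselves, whatever the origin of the field. Let $u=(u(t),t\in I)$ be an $\R^k$-valued field on a Wiener space, indexed by a rectangle of $\R^N$. Put $\rho(s,t)=\max_j|s_j-t_j|^{\alpha_j}$ and $Q=\sum_j1/\alpha_j$, where $\alpha_j\in(0,1]$ and $\alpha_1<1$. Assume that the vectors
\begin{equation}\label{F}
F_{s,t}=\Big(u(s),\ \frac{u(t)-u(s)}{\rho(s,t)}\Big)
\end{equation}
are smooth and non-degenerate in the sense of Malliavin, uniformly in $s\ne t$. Our main result, Theorem \ref{main}, says that \emph{if $k\ge Q$, then every set of $\sigma$-finite $(k-Q)$-dimensional packing measure is polar, and so is every set of zero $(k-Q)$-dimensional Hausdorff measure. In particular every point is polar when $k=Q$.} Together with the classical second moment argument, this shows that an Ahlfors regular set of dimension $\delta$, on which the density of $u$ does not vanish identically, is hit if and only if $\delta>k-Q$.

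We give two applications. For the non-linear system (\ref{frac}) with $d\le3$, points are polar if and only if $k\ge2(d+1)/(2H+1-\beta)$. For one-dimensional wave systems with multiplicative white noise, a condition of H\"ormander type can replace ellipticity, and the critical dimension is $4$ whatever the rank of the noise. It is $4$ even when a single scalar noise drives all the equations.

The proof comes from geometric measure theory. We place $u$ in a finite-dimensional family of copies of itself and solve the equation $u(t)=a$ for $k$ of the parameters. This is a non-linear version of a device of \cite{DMX1}, and it reduces polarity to a statement of Besicovitch--Federer type. Such statements are known for families of maps that are transversal in the sense of \cite{PS}; see \cite{HJJL,Ta}. They need constants that are uniform over all locations and scales. For a non-Gaussian field these constants are random and controlled only in probability, so they may degenerate at infinitely many scales around every point. This is the main difficulty. We keep one ingredient of Federer's proof, a density argument in the parameter (Lemma \ref{cone}). The rest is replaced by an averaging over scales and a connectivity argument, which need transversality at one typical scale only.

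Section 2 contains the hypotheses and describes the two wave systems. In Section 3 we check the hypotheses for these systems. Section 4, which is independent of Section 3, proves the projection theorem. The results on hitting times are in Section 5.

\section{Preliminaries}

We fix here the notation. The letters $c,C$ stand for positive constants whose value is not important, and $|A|$ is the Lebesgue measure of a set $A$.

\subsection{The Wiener space and the two-point conditions}

Let $W$ be an isonormal process over a separable Hilbert space $\mathfrak H$, on a complete probability space. As in \cite{N}, $D$ is the Malliavin derivative, $\|\cdot\|_{j,p}$ is the norm of $\mathbb D^{j,p}$, and $\Gamma(F)=(\langle DF_i,DF_j\rangle)_{i,j}$ is the Malliavin matrix of a vector $F$.

Let $I\subset\R^N$ be a compact rectangle with non-empty interior, let $\alpha_1\in(0,1)$ and $\alpha_2,\dots,\alpha_N\in(0,1]$, and define $\rho$, $Q$ and $F_{s,t}$ as in the Introduction. We consider continuous fields $u:I\to\R^k$ with the following properties.
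\begin{description}
\item[(H1)] $u(t)\in(\mathbb D^\infty)^k$, and $\|u(t)-u(s)\|_{j,p}\le C_{j,p}\,\rho(s,t)$ for all $j,p\ge1$ and $s,t\in I$.
\item[(H2)] There is $r_0>0$ such that $\E[(\det\Gamma(F_{s,t}))^{-p}]\le C_p$ for all $p\ge1$ and $0<\rho(s,t)\le r_0$.
\end{description}
These are the non-Gaussian counterparts of the conditions of \cite{BLX}. They imply that the inverse of the smallest eigenvalue of $\Gamma(F_{s,t})$ is bounded in every $L^p$. Our statements are local in $I$. After subdividing and rescaling, we can therefore assume in the proof of the general criterion that $I=[0,1]^N$ and $r_0=1$.

\subsection{Polar sets and regular sets}

A Borel set $A\subset\R^k$ is \emph{polar} if $P(u(I)\cap A\ne\emptyset)=0$. We write $\mathcal H_\delta$ and $\mathcal P_\delta$ for the Hausdorff and packing measures of dimension $\delta\ge0$. Both are the counting measure when $\delta=0$.

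We call a compact set $A$ \emph{$\delta$-controlled} if there is a finite measure $\nu$ on $\R^k$ such that
\begin{equation}\label{reg}
cr^\delta\le\nu(B(a,r))\le Cr^\delta\qquad(a\in A,\ 0<r\le1).
\end{equation}
If in addition $\nu$ is carried by $A$, then $A$ is \emph{Ahlfors $\delta$-regular}. Points, compact smooth submanifolds and self-similar sets with the open set condition are Ahlfors regular.

\begin{lemma}\label{dec}
A Borel set of $\sigma$-finite $\mathcal P_\delta$ measure is contained in the union of an $\mathcal H_\delta$-null set and countably many $\delta$-controlled sets.
\end{lemma}
\pf We may assume that $\delta>0$ and that $\nu=\mathcal P_\delta|_A$ is finite. The lower $\delta$-density of $\nu$ is positive at $\mathcal P_\delta$-almost every point of $A$, we have $\mathcal H_\delta\le\mathcal P_\delta$, and the upper $\delta$-density of $\nu$ is finite $\mathcal H_\delta$-almost everywhere \cite[Theorems 6.10, 5.12 and 6.9]{M}. So $\mathcal H_\delta$-almost every $a\in A$ satisfies $|a|\le j$ and (\ref{reg}) with $c=1/j$, $C=j$, for some integer $j$. For each $j$, the closure of the set of these points is $\delta$-controlled. \qed

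\subsection{Two systems of stochastic wave equations}

In both systems the initial conditions vanish, and the coefficients are bounded with bounded derivatives of all orders. Space-time points are denoted by $z=(t,x)$ or $\zeta$, and $I$ is a rectangle in $[t_0,T]\times\R^d$ with $t_0>0$.

The first system is (\ref{frac}), with
\begin{equation}\label{range}
d\le3,\qquad\tfrac12<H<1,\qquad2H-1<\beta<d\wedge(2H+1),\qquad\alpha:=\tfrac12(2H+1-\beta)\in(0,1).
\end{equation}
The noises $W_i$ are independent isonormal processes over the space $\mathcal{HP}$ of \cite{BT,CT}. In terms of the space-time Fourier transform, its norm is
$$\|g\|^2=c\int|\hat g(\tau,\xi)|^2\,|\tau|^{1-2H}|\xi|^{\beta-d}\,d\tau\,d\xi .$$
Since $d\le3$, the fundamental solution $G(t,\cdot)$ is a positive measure of mass $t$, carried by the closed ball of radius $t$. Its Fourier transform is $\sin(t|\xi|)/|\xi|$. Put $g_z(r,\cdot)=1_{[0,t]}(r)G(t-r,x-\cdot)$, with $g_z=0$ for $t\le0$, and $X_i(z)=W_i(g_z)$. The solution is defined pathwise by
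\begin{equation}\label{mild}
u=X+\mathsf G[b(u)],\qquad\mathsf G[f](t,x)=\int_0^t\!\int f(r,x-y)\,G(t-r,dy)\,dr .
\end{equation}

The second system has $d=1$ and is driven by $q\ge1$ independent space-time white noises:
\begin{equation}\label{deg}
u(z)=\frac12\sum_{l=1}^q\int_{\triangle(z)}\sigma_l(u(\zeta))\,W_l(d\zeta)+\frac12\int_{\triangle(z)}b(u(\zeta))\,d\zeta .
\end{equation}
Here $\triangle(t,x)=\{(r,y):r\ge0,\ |y-x|\le t-r\}$ and $\sigma_l,b:\R^k\to\R^k$. Let $\mathcal V$ be the smallest family of vector fields which contains the $\sigma_l$ and is stable under the operations $V\mapsto V'\sigma_l$, where $V'$ is the Jacobian matrix. We assume that
\begin{equation}\label{span}
\mathrm{span}\{V(0):V\in\mathcal V\}=\R^k.
\end{equation}
A condition of this kind was introduced in \cite{NS} to obtain densities. It holds for instance if $q=1$ and $\sigma_1(a)=(1,a_1,\dots,a_{k-1})$ near the origin.

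\section{Regularity and non-degeneracy of the solutions}

We verify (H1) and (H2) for the two systems.

\subsection{Fractional-colored noise}

The following bound is in \cite{CT} for times bounded away from zero. We need it down to time zero.

\begin{lemma}\label{incr}
Assume (\ref{range}). If $z,z'\in(-\infty,T]\times\R^d$ and $h=|z-z'|\le1$, then $\|g_z-g_{z'}\|\le Ch^\alpha$.
\end{lemma}
\pf We may assume $0\le t\le t'$. For $|\xi|\ge1$, the spatial Fourier transform of $g_{z'}-g_z$ on $[0,t]$ is a combination of $e^{\pm ir|\xi|}$ with coefficients bounded by $C|\xi|^{-1}(1\wedge h|\xi|)$. For $|\xi|\le1$ it is bounded by $Ch$. Splitting the integral at $|\tau|=|\xi|/2$ gives
$$\int\big(T\wedge2|\tau\pm|\xi||^{-1}\big)^2|\tau|^{1-2H}d\tau\le C|\xi|^{1-2H}\qquad(|\xi|\ge1).$$
Hence the part on $[0,t]$ has squared norm at most $Ch^2+C\int_{|\xi|\ge1}(1\wedge h|\xi|)^2|\xi|^{-2\alpha-d}d\xi\le Ch^{2\alpha}$. By scaling, the part on $[t,t']$ has squared norm $C(t'-t)^{2\alpha+1}$. \qed

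\begin{prop}\label{pfrac}
Assume (\ref{range}). The solution of (\ref{mild}) satisfies (H1) and (H2) with $N=d+1$ and all $\alpha_j=\alpha$. For $z\in I$, the density of $u(z)$ is positive everywhere.
\end{prop}
\pf Picard iteration and Gronwall's lemma show that $u(z)$ is smooth and that $\|D^ju(z)\|$, $j\ge1$, is bounded by a deterministic constant for $t\le T$. Fix $\zeta$ with $|\zeta|\le1$ and extend $u$ by zero to negative times. Let $\omega_j(t)$ be the supremum of the $L^p$ norm of $D^ju(z+\zeta)-D^ju(z)$ over pairs of points with times at most $t$. The operator $\mathsf G$ commutes with translations, except for the cut-off at time zero, which contributes $O(|\zeta|)$. So Lemma \ref{incr} and the chain rule give
$$\omega_j(t)\le C|\zeta|^\alpha+C\int_0^t\sum_{i\le j}\omega_i(r)\,dr .$$
This proves (H1).

For (H2) we perturb the noise so as to produce a wave which focuses at $z$. Let $\psi$ be a smooth radial probability density on $\R^d$ which is positive exactly on $\{1<|\xi|<2\}$, and set
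$$w(t,x)=\int\cos(t|\xi|+\xi\cdot x)\psi(\xi)\,d\xi .$$
This is a Lipschitz solution of the free wave equation with $|w|\le w(0)=1$. By compactness, $1-w(e)\ge c_0>0$ for all unit vectors $e\in\R^{1+d}$. Let $\delta<1\wedge t_0/2$ be small. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. Given $z=(t,x)$ and $z'=z+re$ in $I$ with $0<r\le\delta$, define for $\varrho\in\{r,1\}$
$$\phi_\varrho(\zeta)=\varrho^\alpha\chi(\zeta_0-t)\,w((\zeta-z)/\varrho),\qquad f_\varrho=(\partial_t^2-\Delta)\phi_\varrho,$$
where $\zeta_0$ is the time coordinate. At most one derivative falls on $w$ in $f_\varrho$. Therefore
$$|\hat f_\varrho(\tau,\xi)|\le C_\delta\,\varrho^{\alpha+d-1}\psi(\varrho\xi)\sum_\pm(1+|\tau\pm|\xi||)^{-2},$$
and
$$\int|\hat f_\varrho|^2|\tau|^{2H-1}|\xi|^{d-\beta}d\tau\,d\xi\le C_\delta\,\varrho^{2\alpha-1-2H+\beta}=C_\delta .$$
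By duality there is $h_\varrho\in\mathcal{HP}$ with $\|h_\varrho\|\le C_\delta$ and $\langle g_\zeta,h_\varrho\rangle=\mathsf G[f_\varrho](\zeta)=\phi_\varrho(\zeta)$ for all $\zeta$.

Let $\Phi_\varrho(\zeta)$ be the $k\times k$ matrix of the derivatives of $u(\zeta)$ when each of the $k$ noises is moved in the direction $h_\varrho$. It solves $\Phi_\varrho=\phi_\varrho\,\mathrm{Id}+\mathsf G[b'(u)\Phi_\varrho]$ and vanishes before time $t-2\delta$. Up to time $t+\delta$ we thus have $|\Phi_\varrho-\phi_\varrho\,\mathrm{Id}|\le C\delta^2\varrho^\alpha$, where $C$ depends only on $b$. The matrix of the derivatives of $(u(z),r^{-\alpha}(u(z')-u(z)))$ in these $2k$ directions has the same determinant as
$$\begin{pmatrix}\Phi_1(z)&r^{-\alpha}\Phi_r(z)\\ \Phi_1(z')-\Phi_1(z)&r^{-\alpha}(\Phi_r(z')-\Phi_r(z))\end{pmatrix}=\begin{pmatrix}\mathrm{Id}&\mathrm{Id}\\0&(w(e)-1)\mathrm{Id}\end{pmatrix}+O(\delta).$$
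Fix $\delta$ so small that this determinant is at least $c_0^k/2$ in absolute value. The directions have bounded norms, so the Cauchy--Schwarz inequality for Gram determinants gives $\det\Gamma(F_{z,z'})\ge c$. This proves (H2).

In particular $u(z)$ has a continuous density. Write $X(\zeta)=X^\perp(\zeta)+\langle g_\zeta,g_z\rangle\|g_z\|^{-2}X(z)$, where $X^\perp$ is independent of $X(z)$. Given $X^\perp$, we have $u(z)=X(z)+R(X(z))$, where $R$ is bounded and Lipschitz with deterministic constants. For each $a$, Brouwer's theorem provides a solution of $x+R(x)=a$ in a deterministic ball. Hence $P(|u(z)-a|\le\eps)\ge c_a\eps^k$ for $\eps\le1$. \qed

\subsection{Degenerate white noise}

Put $t_1=t_0/2$. For $z=(t,x)\in I$, let $\lambda(z)$ be the smallest eigenvalue of the matrix
$$\sum_l\int_0^{t_1}(\sigma_l\sigma_l^{\top})(u(\tau,x+t-\tau))\,d\tau,$$
which is an integral along the right side of $\triangle(z)$. The next proof is a simple case of the argument of Norris (see \cite[Section 2.3]{N}).

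\begin{lemma}\label{ray}
Under (\ref{span}), $\sup_{z\in I}\E[\lambda(z)^{-p}]<\infty$ for every $p$.
\end{lemma}
\pf By translation invariance we take $x+t=0$. Put $M_\tau=u(\tau,-\tau)$. The triangles $\triangle(\tau,-\tau)$ increase with $\tau$, and $M$ is a continuous semimartingale in the filtration generated by the noise on them. Indeed, the noise outside one of these triangles remains a martingale measure when the noise inside is added to the initial $\sigma$-field. The drift and the bracket of $M$ have bounded derivatives. For a unit vector $\xi$ and $V\in\mathcal V$, the process $Y=\xi\cdot V(M)$ satisfies
\begin{equation}\label{br}
\langle Y\rangle_{t_1}=\frac12\sum_l\int_0^{t_1}\!\!\int_0^\tau\big(\xi\cdot V'(M_\tau)\,\sigma_l(u(\tau',\tau'-2\tau))\big)^2d\tau'd\tau .
\end{equation}

The two implications below hold outside events of probability $O(\eps^p)$ for every $p$, uniformly in $\xi$.

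(a) If $\sup_{[0,t_1]}|Y|\le\eps$, then $\langle Y\rangle_{t_1}\le\eps^{1/2}$. Indeed $\langle Y\rangle=Y^2-Y_0^2-2\int Y\,dY$, stopped when $|Y|$ first exceeds $\eps$, has $L^p$ norm $O(\eps)$.

(b) Let $\varphi$ be a random function on a fixed segment or triangle, whose $\frac13$-H\"older constant is bounded in every $L^p$. If $\int\varphi^2\le\eps$, then $\sup|\varphi|\le C\eps^{1/16}$. This holds as soon as the H\"older constant is at most $\eps^{-1/12}$.

Apply (a), then apply (b) to the integrands of (\ref{br}), and take $\tau'=\tau$. We find that $\sup|\xi\cdot V(M)|\le\eps$ implies $\sup|\xi\cdot(V'\sigma_l)(M)|\le C\eps^{1/32}$. Now suppose that $\sum_l\int_0^{t_1}(\xi\cdot\sigma_l(M_\tau))^2d\tau\le\eps$. By (b) and induction, $|\xi\cdot V(0)|\le C\eps^c$ for all $V$ in a finite family which spans $\R^k$ at the origin. This is impossible for small $\eps$, so the supposed event has probability $O(\eps^p)$. We pass from a fixed $\xi$ to the smallest eigenvalue by using an $\eps$-net of the sphere, since the matrix is bounded. \qed

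\begin{prop}\label{pdeg}
Under (\ref{span}), the solution of (\ref{deg}) satisfies (H1) and (H2) with $N=2$ and $\alpha_1=\alpha_2=\frac12$.
\end{prop}
\pf It is classical \cite{CN} that $u(z)$ is smooth and that its derivatives $D^j_{\zeta_1,\dots,\zeta_j}u(z)$ are bounded in every $L^p$, vanish unless all $\zeta_i$ lie in $\triangle(z)$, and solve the equations obtained by differentiating (\ref{deg}). The symmetric difference of $\triangle(z)$ and $\triangle(z')$ has area $O(|z-z'|)$, so Burkholder's inequality gives (H1).

For $0<w\le t_0$, consider the strip $S_w(z)=\{(\tau,x+t-\tau-s):0\le\tau\le t_1,\ 0\le s\le w\}$, which lies in $\triangle(z)$. If $\zeta\in S_w(z)$, then $D_{\zeta,l}u(z)-\frac12\sigma_l(u(\zeta))$ is a sum of integrals over a rectangle of area $O(w)$. Its $L^p$ norm is therefore $O(\sqrt w)$. Moving $\zeta$ horizontally to the side of $\triangle(z)$ changes $\sigma_l(u(\zeta))$ by a quantity of the same order. Hence, for all $\xi\in\R^k$,
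\begin{equation}\label{strip}
\sum_l\int_{S_w(z)}(\xi\cdot D_{\zeta,l}u(z))^2d\zeta\ge w|\xi|^2\big(\tfrac18\lambda(z)-wR_{w,z}\big),
\end{equation}
where $R_{w,z}$ is bounded in every $L^p$.

Let $z,z'$ be close. Exchanging them does not change $\det\Gamma(F_{z,z'})$, and the law of $u$ is invariant under $x\mapsto-x$. So we may assume that $r:=(x'+t')-(x+t)\ge|(x'-t')-(x-t)|$. Then $r$ is comparable to $|z-z'|$, and $r\le1$. Put
$$V=\|\xi\cdot Du(z)+r^{-1/2}\xi'\cdot(Du(z')-Du(z))\|.$$
Let $\eps$ be small. Outside an event of probability $O(\eps^p)$, the variables $\lambda(z)^{-1}$, $\lambda(z')^{-1}$, $R_{\eps,z}$, $R_{r\wedge\eps,z'}$ and $r^{-1/2}\|Du(z')-Du(z)\|$ are all at most $\eps^{-1/4}$. Since $Du(z)$ vanishes on $S_{r\wedge\eps}(z')$, (\ref{strip}) at $z'$ gives $V\ge\eps|\xi'|$. Then (\ref{strip}) at $z$ gives $\eps|\xi|\le\|\xi\cdot Du(z)\|\le V+\eps^{-1/4}|\xi'|$. Thus $V\ge\eps^3|(\xi,\xi')|$ for all $\xi,\xi'$, which proves (H2). \qed

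\section{A projection theorem}

In this section $u$ is any field on $I=[0,1]^N$ which satisfies (H1) and (H2) with $r_0=1$. We assume that $\gamma:=k-Q\ge0$. Note that $k\ge2$, because $Q>1$.

Let $\mathcal D_n$ be the partition of $I$ into boxes with sides $2^{-\lceil n/\alpha_j\rceil}$. These partitions are nested. Each box has $\rho$-diameter at most $2^{-n}$ and volume comparable to $2^{-nQ}$. For numbers $\varphi_J$ indexed by boxes we write $\langle\varphi\rangle_n=\sum_{J\in\mathcal D_n}|J|\varphi_J$. For a matrix $\mathsf A$ we put $\sv(\mathsf A)=\min_{|\xi|=1}|\mathsf A^\top\xi|$.

\subsection{A family of copies of the field}

Let $m=14k+2$ and $\Theta=(-\frac1{2\sqrt m},\frac1{2\sqrt m})^m$. A \emph{splitting} $\theta=(x,y)$ is a choice of $k$ coordinates $x$ of $\theta\in\Theta$, the remaining ones forming $y$. Given $U:I\to C^{1,1/2}(\Theta;\R^k)$, a splitting and $J\in\mathcal D_n$, define
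\begin{align*}
\Lambda_J&=1+2^n\sup_{s,t\in\bar J}\|U(t)-U(s)\|_{C^{1,1/2}},\\
\mathsf A_n(s,t,\theta)&=\nabla_\theta\big(U(s,\theta),\ 2^n(U(t,\theta)-U(s,\theta))\big)\in\R^{2k\times m},\\
\kappa_{J,\ell}(y)&=\inf\big\{\sv(\mathsf A_n(s,t,(x,y))):\ s,t\in\bar J,\ \rho(s,t)\ge2^{-n-\ell},\ (x,y)\in\Theta\big\}.
\end{align*}

\begin{lemma}\label{fam}
There is a continuous random map $U:I\to C^{1,1/2}(\Theta;\R^k)$ such that $U(\cdot,\theta)$ has the law of $u$ for each $\theta$, and
\begin{equation}\label{mom}
\E\big[\Lambda_J^\ell+\kappa_{J,\ell}(y)^{-1}\big]\le C_\ell
\end{equation}
for all $\ell\ge1$, all boxes $J$, all splittings and all $y$.
\end{lemma}
\pf Take independent copies $W^0,\dots,W^m$ of $W$. For $\theta$ in the unit sphere $\mathbb S^m$, put $W^\theta=\sum\theta_iW^i$, and let $F^\theta$ be the functional $F$ evaluated on $W^\theta$. If $e_1,\dots,e_m$ is an orthonormal basis of $\theta^\perp$, then $W^\theta,W^{e_1},\dots,W^{e_m}$ are independent.

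Let $F$ be smooth and cylindrical. Along the geodesic leaving $\theta$ in the direction $e$, the first two derivatives of $F^\theta$ are
$$W^e\big((DF)^\theta\big)\qquad\text{and}\qquad I_2^e\big((D^2F)^\theta\big)+(\mathcal LF)^\theta .$$
Here $I_2^e$ is the double integral with respect to $W^e$, and $\mathcal L$ is the Ornstein--Uhlenbeck generator. Hypercontractivity and Meyer's inequality give $\E\|F^\cdot\|^p_{W^{2,p}(\mathbb S^m)}\le C_p\|F\|_{2,p}^p$. By density, this bound and the formula for the first derivative extend to $\mathbb D^{2,p}$. For $p>2m$, the space $W^{2,p}$ embeds in $C^{1,1/2}$.

We identify $\Theta$ with a part of the sphere by $\theta\mapsto(\sqrt{1-|\theta|^2},\theta)$ and set $U(t,\theta)=u(t)^\theta$. By (H1), $\E\|U(t)-U(s)\|^p_{C^{1,1/2}}\le C_p\rho(s,t)^p$. Kolmogorov's chaining argument along the partitions $\mathcal D_n$ gives a continuous version and the bound on $\Lambda_J$. It also gives, on $\bar J^2\times\Theta$,
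$$|\mathsf A_n(s,t,\theta)-\mathsf A_n(s',t',\theta')|\le\Xi_J\big(2^n\rho(s,s')+2^n\rho(t,t')+|\theta-\theta'|\big)^{1/2},\qquad\E\,\Xi_J^2\le C.$$

At a fixed $\theta$, the spherical gradient of $F_{s,t}^\theta$ has the law of $\Gamma(F_{s,t})^{1/2}\mathsf N$, where $\mathsf N$ is an independent $2k\times m$ standard Gaussian matrix. We have $\sv(\mathsf N)^{-2}\le\mathrm{tr}\,(\mathsf N\mathsf N^\top)^{-1}$, and this trace is a sum of $2k$ inverses of $\chi^2_{m-2k+1}$ variables. Hence $\E\,\sv(\mathsf N)^{-(m-2k)}<\infty$. By (H2),
$$P\big(\sv(\mathsf A_n(s,t,\theta))\le2\eps\big)\le C_\ell\,\eps^{m-2k}\qquad\text{if }\rho(s,t)\ge2^{-n-\ell}.$$
The triples $(s,t,x)$ in the definition of $\kappa_{J,\ell}(y)$ have an $\eps^4$-net, for the distance displayed above, with at most $C\eps^{-4(2Q+k)}\le C\eps^{-12k}$ points. Therefore
$$P(\kappa_{J,\ell}(y)<\eps)\le P(\Xi_J>1/\eps)+C_\ell\,\eps^{m-14k}\le C_\ell\,\eps^2,$$
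and (\ref{mom}) follows. \qed

We call $y$ \emph{admissible} if there is an infinite set $\mathcal N\subset\mathbb N$ such that
\begin{equation}\label{adm}
\sup_{M\in\mathcal N}\ \frac1M\sum_{n=1}^M\big\langle\Lambda^\ell+\kappa_{\cdot,\ell}(y)^{-1}\big\rangle_n<\infty\qquad\text{for every }\ell\ge1.
\end{equation}
Sum these averages over $\ell$ with the weights $2^{-\ell}/C_\ell$, and apply Fatou's lemma and Fubini's theorem. We see that almost surely, for every splitting, almost every $y$ is admissible. We fix such a realization of $U$. The rest of this section is deterministic, and the constants may depend on the realization.

\subsection{Local projections}

Fix a splitting and a solution $(t,a,x,y)$ of $U(t,x,y)=a$ at which $\partial_xU$ is invertible. By the implicit function theorem it has a neighborhood $I_0\times A_0\times X_0\times Y$, which we call a \emph{chart}, with the following properties. The sets $I_0,A_0$ are compact, and $X_0,Y$ are open balls. The maps $x\mapsto U(t,x,y)$ are uniformly bi-Lipschitz on $X_0$. In the chart,
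$$U(t,x,y)=a\quad\Longleftrightarrow\quad x=v_y(t,a),$$
where $v:I_0\times A_0\times Y\to X_0$ is continuous and the maps $y\mapsto v_y(t,a)$ are bounded in $C^{1,1/2}(Y)$. Our goal is the following result.

\begin{prop}\label{proj}
Let $A$ be $\gamma$-controlled and let $Z=I_0\times(A\cap A_0)$. Then $|v_y(Z)|=0$ for almost every $y\in Y$.
\end{prop}

From now on $z=(t,a)$ and $z'=(t',a')$ are points of $I_0\times A_0$, and $\dist(z,z')=\rho(t,t')+|a-a'|$. Put
$$\Psi_{z,z'}(y)=U(t',v_y(z),y)-a'=(U(t')-U(t))(v_y(z),y)+a-a'.$$
The bi-Lipschitz property gives
\begin{equation}\label{bil}
c\,|v_y(z)-v_y(z')|\le|\Psi_{z,z'}(y)|\le C\,|v_y(z)-v_y(z')|.
\end{equation}
Suppose that $t,t'\in J\in\mathcal D_n$. Then
\begin{equation}\label{osc}
|v_y(z)-v_y(z')|\le C(\Lambda_J2^{-n}+|a-a'|),\qquad\|\nabla\Psi_{z,z'}\|_{C^{1/2}(Y)}\le C\Lambda_J2^{-n}.
\end{equation}
If moreover $\rho(t,t')\ge2^{-n-\ell}$, then
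\begin{equation}\label{tr}
\sv(\nabla\Psi_{z,z'}(y))\ge\kappa_{J,\ell}(y)\,2^{-n}.
\end{equation}
Indeed, for $\xi\in\R^k$ the equation $\mathsf A_n(t,t',(v_y(z),y))\,\theta'=(0,2^n\xi)$ has a solution with $|\theta'|\le2^n|\xi|/\kappa_{J,\ell}(y)$. Its first half says that $\theta'=(\partial_yv_y(z)y',y')$ for some $y'$. Its second half says that $\nabla\Psi_{z,z'}(y)y'=\xi$.

Let $\nu$ be as in (\ref{reg}), and let $\mu$ be the restriction of $dt\otimes\nu$ to $Z$. A \emph{cell} of generation $n$ is a non-empty set $(J\times S)\cap Z$, where $J\in\mathcal D_n$ and $S$ is a dyadic cube of side $2^{-n}$. These cells form a partition $\mathcal C_n$ of $Z$, and $J(\mathsf C)$ denotes the box of the cell $\mathsf C$. By (\ref{reg}), a dyadic cube of side $2^{-n}$ contains at most $C2^{j\gamma}$ dyadic cubes of side $2^{-n-j}$ which meet $A$. Since $Q+\gamma=k$, we obtain for $\mathsf C\in\mathcal C_n$ and $\varphi\ge0$
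\begin{equation}\label{cells}
\mu(\mathsf C)\le C2^{-nk},\qquad\mathrm{diam}\,v_y(\mathsf C)\le C\Lambda_{J(\mathsf C)}2^{-n},\qquad\sum_{\mathsf C\in\mathcal C_n}2^{-nk}\varphi_{J(\mathsf C)}\le C\langle\varphi\rangle_n.
\end{equation}

For $R\in\mathbb N$, let $\mathcal G_R$ be the Borel set of the pairs $(z,y)\in Z\times Y$ such that
\begin{align}
&\mu\{z':|v_y(z')-v_y(z)|\le r\}\le Rr^k\quad\text{for all }r>0,\label{G1}\\
&v_y(z')\ne v_y(z)\quad\text{for all }z'\in Z\text{ with }0<\dist(z,z')<1/R.\label{G2}
\end{align}

\begin{lemma}\label{good}
If $y$ is admissible and $|v_y(Z)|>0$, then $\mu\{z:(z,y)\in\mathcal G_R\}>0$ for some $R$.
\end{lemma}
\pf Write $v$ for the restriction of $v_y$ to $Z$. We work along a sequence of $n$ on which $\langle\Lambda^{2k}\rangle_n$ is bounded. By (\ref{cells}), $\sum_{\mathsf C\in\mathcal C_n}|v(\mathsf C)|$ is bounded. By Fatou's lemma, $v^{-1}(x)$ is finite for almost every $x$.

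Let $Z'\subset Z$ be compact with $\mu(Z')=0$. The $dt\otimes\nu$ measure of its $2^{-n}$-neighborhood tends to zero. So, by the lower bound in (\ref{reg}), $Z'$ meets $o(2^{nk})$ cells of generation $n$. The Cauchy--Schwarz inequality and (\ref{cells}) give $|v(Z')|\le o(1)\langle\Lambda^{2k}\rangle_n^{1/2}$, hence $|v(Z')|=0$.

It follows that $v_*\mu$ is not singular. Otherwise $v(Z)$ would contain a compact set of positive Lebesgue measure with a $\mu$-null preimage. The points with an infinite fiber, and the points where the Hardy--Littlewood maximal function of $v_*\mu$ is infinite, lie in a Lebesgue null set. The complement of that set has positive $v_*\mu$ measure, and this gives the claim. \qed

\subsection{Transversal points in thin cones}

We say that $z'$ is \emph{$(L,n)$-transversal} to $z$ at $y$ if
$$\dist(z,z')\le L2^{-n},\qquad\|\nabla\Psi_{z,z'}\|_{C^{1/2}(Y)}\le L2^{-n},\qquad\sv(\nabla\Psi_{z,z'}(y))\ge L^{-1}2^{-n}.$$
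The next lemma adapts the density argument in Federer's proof of the projection theorem (\cite[Section 3.3]{F}, \cite[Chapter 18]{M}).

\begin{lemma}\label{cone}
Fix $z\in Z$ and $R,L\in\mathbb N$. For almost every $y$ with $(z,y)\in\mathcal G_R$,
\begin{equation}\label{thin}
\lim_{n,j\to\infty}2^{(n+j)k}\mu\big\{z'\ (L,n)\text{-transversal to }z\text{ at }y:\ |v_y(z')-v_y(z)|\le L2^{-n-j}\big\}=0 .
\end{equation}
\end{lemma}
\pf It suffices to treat a Lebesgue density point $y_0\in F$ of a compact set $F\subset\{y:(z,y)\in\mathcal G_R\}$. The constants may depend on $R$ and $L$. Put $h=2^{-n}$ and $\eta=2^{-j}$, both small, and let $T$ be the set in (\ref{thin}) for $y=y_0$.

Take $z'\in T$, and write $\Psi=\Psi_{z,z'}$ and $\mathsf B=\nabla\Psi(y_0)$. By (\ref{bil}), $|\Psi(y_0)|\le Ch\eta$. The right inverse $\mathsf B^+$ with range $(\ker\mathsf B)^\perp$ has norm at most $L/h$, and
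$$|\Psi(y_0+w)-\Psi(y_0)-\mathsf Bw|\le Lh|w|^{3/2}.$$
So for each $w''\in\ker\mathsf B$ with $|w''|\le\eta$, the map $w'\mapsto w'-\mathsf B^+\Psi(y_0+w'+w'')$ sends a ball of radius $C\eta$ in $(\ker\mathsf B)^\perp$ into itself. It has a fixed point by Brouwer's theorem. Hence the zeros of $\Psi$ in a ball $B=B(y_0,C\eta)$, independent of $z'$, have an orthogonal projection on $\ker\mathsf B$ which contains an $(m-2k)$-dimensional ball of radius $\eta$. When $Lh<1/R$, none of these zeros lies in $F$, by (\ref{G2}) and (\ref{bil}).

By the Vitali covering lemma, $B\setminus F$ is covered by balls $B_i=B(y_i,r_i)$ with $y_i\in B\setminus F$ and $r_i=\dist(y_i,F)$, such that the balls $B(y_i,r_i/5)$ are disjoint. These smaller balls lie in $2B\setminus F$. Let $T_i$ be the set of $z'\in T$ for which $\Psi_{z,z'}$ has a zero in $B_i$. The previous paragraph gives
$$\eta^{m-2k}\le\sum_ir_i^{m-2k}1_{T_i}(z')\qquad(z'\in T).$$
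Let $y_i^*\in F$ be nearest to $y_i$. For $z'\in T_i$ we have $|\Psi_{z,z'}(y_i^*)|\le2Lhr_i$. So (\ref{G1}) at $y_i^*$ and (\ref{bil}) give $\mu(T_i)\le C(hr_i)^k$. Integrating over $T$, we obtain
$$\eta^{m-2k}\mu(T)\le Ch^k\sum_ir_i^{m-k}\le Ch^k\,|2B\setminus F|=h^k\,o(\eta^{m-k}).$$
This is (\ref{thin}). \qed

\subsection{Filled cubes}

Fix an admissible $y$ and write $v=v_y$. Let $E$ be a Borel subset of $\{z:(z,y)\in\mathcal G_R\}$ with $\mu(E)>0$. By (\ref{G1}), the measure $v_*(\mu|_E)$ has a bounded density. For a cell $\mathsf C$, let $f_{\mathsf C}$ be the density of $v_*(\mu|_{E\cap\mathsf C})$.

We shall show that, at most scales, a cube is filled without any hole by a single cell of comparable size. This is close in spirit to the study of blow-ups of Lipschitz maps in \cite{DaSe}. To average over the scales, fix a free ultrafilter on the set $\mathcal N$ of (\ref{adm}), and take limits along it:
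$$\M[\varphi]=\lim_M\frac1{M\mu(E)}\sum_{n\le M}\int_E\varphi(z,n)\,\mu(dz).$$
Then $\M$ is a finitely additive probability. For bounded $\varphi$ it is invariant under shifts of $n$, and a bounded number of values of $n$ can be discarded at either end of the sum. Terms which are undefined for small $n$ are omitted.

Given $(z,n)$, let $K$ be the dyadic cube of side $2^{-n}$ which contains $v(z)$, and let $\mathsf C_i$ be the cell of generation $n-i$ which contains $z$. A \emph{$j$-subcube} is a dyadic cube $K'\subset K$ of side $2^{-n-j}$.

\begin{lemma}\label{fill}
There are $i\ge0$ and $\eps_0>0$ such that, for every $j\ge1$,
\begin{equation}\label{full}
\M\big\{\mu(E\cap\mathsf C_i\cap v^{-1}K')\ge\eps_0|K'|\text{ for all $j$-subcubes }K'\big\}\ge\tfrac34 .
\end{equation}
\end{lemma}
\pf Let $P_n$ be the operator of averaging over the dyadic cubes of side $2^{-n}$. The image of $\mathsf C\in\mathcal C_n$ meets at most $C\Lambda_{J(\mathsf C)}^k$ such cubes. By (\ref{cells}),
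$$\mu\{z\in E:P_nf_{\mathsf C_0}(v(z))<2\eps_0\}\le C\eps_0\langle\Lambda^k\rangle_n.$$
Using (\ref{adm}), we choose $\eps_0$ so that this event has $\M$-probability at most $\frac18$.

Let $\mathsf n_i$ be the number of cells of generation $n$ inside $\mathsf C_i$ whose image meets $K$. Since $v_*(\mu|_E)$ has a bounded density, $\int_E\mathsf n_i\,d\mu\le C\langle\Lambda^k\rangle_n$, with $C$ independent of $i$. Thus $\M[\mathsf n_i]$ is bounded. The $\mathsf n_i$ are integers and are non-decreasing in $i$, so we can fix $i$ such that $\M\{\mathsf n_{i'}\ne\mathsf n_i\}\le\frac18$ for all $i'\ge i$. When $\mathsf n_{i'}=\mathsf n_i$, we have $f_{\mathsf C_{i'}}=f_{\mathsf C_i}$ on $K$.

Next put $e(n',n)=\sum_{\mathsf C\in\mathcal C_{n'}}\|P_nf_{\mathsf C}\|_2^2$. These numbers are bounded, because the $f_{\mathsf C}$ are non-negative and their sum is bounded and integrable. Let $\bar e(i')=\M[e(n-i',n)]$. By orthogonality and shift invariance,
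$$\M\Big[\sum_{\mathsf C\in\mathcal C_{n-i'}}\|P_{n+j}f_{\mathsf C}-P_nf_{\mathsf C}\|_2^2\Big]=\bar e(i'+j)-\bar e(i').$$
So $\bar e$ is non-decreasing and bounded, and the right side tends to zero as $i'\to\infty$.

Let $\mathcal B_{i'}$ be the event that $f_{\mathsf C_{i'}}$ has average at least $2\eps_0$ on $K$ but average less than $\eps_0$ on some $j$-subcube. Each pair $(\mathsf C_{i'},K)$ for which this happens contributes at least $\eps_0^22^{-(n+j)k}$ to the last sum. It corresponds to a subset of $E$ of measure at most $C2^{-nk}$. Hence
$$\M(\mathcal B_{i'})\le C\eps_0^{-2}2^{jk}\big(\bar e(i'+j)-\bar e(i')\big).$$
Since $f_{\mathsf C_{i'}}\ge f_{\mathsf C_0}$, the event in (\ref{full}) has $\M$-probability at least $\frac34-\M(\mathcal B_{i'})$. We let $i'\to\infty$. \qed

It is essential that $i$ and $\eps_0$ do not depend on the resolution $j$. This allows us to fix the transversality constant before using Lemma \ref{cone}.

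\subsection{Proof of Proposition \ref{proj}}

Suppose that the conclusion fails. By Lemmas \ref{good} and \ref{cone} and the theorems of Fubini and Egorov, there are an admissible $y$ and a set $E$ as above such that, for each $L$, the limit (\ref{thin}) is uniform over $z\in E$. Take $i$ and $\eps_0$ from Lemma \ref{fill}, and write $J=J(\mathsf C_i)$. We choose four more constants $l,\ell,L,j$, in this order.

\medskip
\emph{Step 1: slabs.} Cut $\mathsf C_i$ by the hyperplanes $\{t_1=\mathrm{const}\}$ of the partition $\mathcal D_{n+l}$, and call the pieces \emph{slabs}. Each slab has measure at most $C2^{-(n-i)k}2^{-l/\alpha_1}$. Fix $l$ so large that
\begin{equation}\label{slab}
\mu(\Sigma)\le\tfrac12\eps_0|K|\qquad\text{for every slab }\Sigma .
\end{equation}
The number of slabs is at most a constant $n_*$.

\medskip
\emph{Step 2: the borders of the slabs do not disconnect $K$.} For $\ell>l$, call a cell of generation $n+\ell$ in $\mathsf C_i$ a \emph{border cell} if the closure of its box meets a cutting hyperplane. There are at most $C2^{\ell(k-1/\alpha_1)}$ border cells. Put $\eps=(1/\alpha_1-1)/k$, which is positive because $\alpha_1<1$. By (\ref{cells}), (\ref{adm}) and Markov's inequality, the condition
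\begin{equation}\label{E1}
\Lambda_{J'}\le2^{\eps\ell}\qquad\text{for all }J'\in\mathcal D_{n+\ell}\text{ with }J'\subset J
\end{equation}
fails with $\M$-probability at most $C_p2^{\ell(Q-\eps p)}$. We take $p>Q/\eps$.

Let $j\ge\ell$. Call a $j$-subcube \emph{clean} if it does not meet the image of any border cell. A \emph{row} is a full line of $j$-subcubes parallel to a coordinate axis. Under (\ref{E1}), the image of a border cell has diameter at most $C2^{(\eps-1)\ell}2^{-n}$. So, in each direction, the proportion of rows which are not entirely clean is at most
$$C\,2^{\ell(k-1/\alpha_1)}\,2^{(\eps-1)\ell(k-1)}=C\,2^{-\eps\ell}.$$
Fix $\ell$ so that this is less than $1/(2k)$ and (\ref{E1}) fails with $\M$-probability at most $\frac18$.

Choose two $j$-subcubes independently and uniformly, and join them by changing one coordinate at a time. The path uses $k$ rows, each uniformly distributed among the rows of its direction. It is therefore clean with probability greater than $\frac12$. Consequently, under (\ref{E1}), \emph{some connected family of clean subcubes fills more than half of $K$.}

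\medskip
\emph{Step 3: transversality.} Two points of $\mathsf C_i$ which lie in different slabs and outside the border cells satisfy $\rho(t,t')\ge2^{-n-\ell-1}$. By (\ref{cells}) and (\ref{adm}), there is $L_0$ such that
\begin{equation}\label{E2}
\Lambda_J+\kappa_{J,\,i+\ell+1}(y)^{-1}\le L_0
\end{equation}
fails with $\M$-probability at most $\frac18$. By (\ref{osc}) and (\ref{tr}), there is then $L\ge2\sqrt k$ such that, under (\ref{E2}), any two such points are $(L,n-i)$-transversal to each other.

\medskip
\emph{Step 4: conclusion.} By the uniformity in (\ref{thin}), we can fix $j\ge\ell$ so that, for all large $n$ and all $z^*\in E$,
\begin{equation}\label{E3}
\mu\big\{z'\ (L,n-i)\text{-transversal to }z^*:\ |v(z')-v(z^*)|\le L2^{-n-j}\big\}<\frac{\eps_0}{n_*}\,2^{-(n+j)k}.
\end{equation}
With $\M$-probability at least $\frac12$, the event in (\ref{full}) and conditions (\ref{E1}) and (\ref{E2}) all hold. Choose such a pair $(z,n)$ with $n$ large.

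By (\ref{full}), each clean subcube $K'$ has a slab $\Sigma(K')$ with
$$\mu(E\cap\Sigma(K')\cap v^{-1}K')\ge\eps_0|K'|/n_*.$$
Let $K''$ be a clean subcube equal or adjacent to $K'$, and let $z^*\in E\cap\mathsf C_i\cap v^{-1}K''$. Then $z^*\in\Sigma(K')$. Otherwise, by Step 3, all the points of $\Sigma(K')\cap v^{-1}K'$ would belong to the set in (\ref{E3}), whose measure is too small.

Thus $E\cap\mathsf C_i\cap v^{-1}K'$ lies in a single slab for each clean $K'$, and adjacent clean subcubes have the same slab. The connected family of Step 2 therefore has one slab $\Sigma$. Summing (\ref{full}) over this family gives $\mu(\Sigma)>\frac12\eps_0|K|$, which contradicts (\ref{slab}). \qed

\section{Hitting times}

We now prove the general criterion and apply it to the wave systems. Under (H1) and (H2), $u(t)$ has a smooth density, which we denote by $p_t$.

\begin{theorem}\label{main}
Let $u:I\to\R^k$ satisfy (H1) and (H2).
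\begin{description}
\item{i. } Assume $k\ge Q$. Every Borel set $A$ with $\mathcal H_{k-Q}(A)=0$ is polar, and so is every Borel set of $\sigma$-finite $\mathcal P_{k-Q}$ measure. In particular all points are polar, including when $k=Q$.
\item{ii. } Let $A$ be Ahlfors $\delta$-regular, $\delta\ge0$, and suppose that $p_t(a)>0$ for some $t\in I$ and $a\in A$. Then
$$P(u(I)\cap A\ne\emptyset)>0\quad\Longleftrightarrow\quad\delta>k-Q.$$
\end{description}
\end{theorem}
\pf i. Put $\gamma=k-Q$. By Lemma \ref{dec}, it suffices to treat $\gamma$-controlled sets and, when $\gamma>0$, $\mathcal H_\gamma$-null Borel sets. We claim that in both cases, almost surely, in every chart, $|v_y(I_0\times(A\cap A_0))|=0$ for almost every $y$.

For a $\gamma$-controlled set this is Proposition \ref{proj}. For a null set and each $j$, cover $A$ by dyadic cubes $S$ of sides $2^{-n(S)}$ with $\sum_S2^{-n(S)\gamma}\le2^{-j}$. By (\ref{mom}), the sum
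$$\sum_S\sum_{J\in\mathcal D_{n(S)}}\big(\Lambda_J2^{-n(S)}\big)^k$$
has expectation at most $C2^{-j}$. It thus tends to zero almost surely, and (\ref{osc}) gives the claim.

The solutions of $U(t,\theta)=a$ at which $\nabla_\theta U$ has rank $k$ are covered by countably many charts, taken over all splittings. By the claim, almost surely, for almost every $\theta$, there is no such solution with $a\in A$. On the other hand, for each fixed $\theta=(x,y)$, (\ref{mom}) gives $\kappa_{I,1}(y)>0$ almost surely, and then $\nabla_\theta U(t,\theta)$ has rank $k$ for all $t\in I$. Since $U(\cdot,\theta)$ has the law of $u$, Fubini's theorem yields
$$|\Theta|\,P(u(I)\cap A\ne\emptyset)=\E\,\big|\{\theta\in\Theta:U(I,\theta)\cap A\ne\emptyset\}\big|=0.$$

ii. If $\delta\le k-Q$, then $A$ is either $(k-Q)$-controlled or $\mathcal H_{k-Q}$-null, so it is polar. For $\delta>k-Q$ we recall the second moment argument, as in \cite{DKN,DP}. By the integration by parts formula \cite[Propositions 2.1.4 and 2.1.5]{N}, the densities $p_t$ are bounded in $C^1$, and the density of $F_{s,t}$ is at most $C(1+|\cdot|)^{-k-1}$. In particular $p_t(a)$ is jointly continuous.

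Let $g_\eps$ be the convolution of the measure $\nu$ of (\ref{reg}) with the uniform density on $B(0,\eps)$. Then $\int_{B(a,r)}g_\eps\le Cr^\delta$ for all $a$ and $r$. The variable $V_\eps=\int_Ig_\eps(u(t))dt$ satisfies $\liminf_{\eps\to0}\E V_\eps>0$, and
$$\E V_\eps^2\le C\int_{I^2}\!\iint\frac{g_\eps(a)g_\eps(a')\,da\,da'}{\rho(s,t)^k\,(1+|a-a'|/\rho(s,t))^{k+1}}\,ds\,dt\le C\int_{I^2}\rho(s,t)^{\delta-k}ds\,dt .$$
The last integral is finite because $k-\delta<Q$. Hence $P(V_\eps>0)\ge c$ for small $\eps$, and we conclude by the compactness of $u(I)$ and $A$. \qed

For the wave systems we obtain the following statements.

\begin{theorem}\label{tfrac}
Assume (\ref{range}), let $u$ be the solution of (\ref{frac}), and put
$$Q=\frac{2(d+1)}{2H+1-\beta}.$$
A non-empty Ahlfors $\delta$-regular set is polar if and only if $\delta\le k-Q$. In particular, a point is polar if and only if $k\ge Q$. When $k\ge Q$, every Borel set of zero $\mathcal H_{k-Q}$ measure or of $\sigma$-finite $\mathcal P_{k-Q}$ measure is polar.
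\end{theorem}

\begin{theorem}\label{tdeg}
Let $u$ be the solution of (\ref{deg}), with any number $q\ge1$ of noises, and assume (\ref{span}). If $k\ge4$, every Borel set of zero $\mathcal H_{k-4}$ measure or of $\sigma$-finite $\mathcal P_{k-4}$ measure is polar, and in particular every point is polar. If $k\le3$, every point of the non-empty open set $\bigcup_{z\in I}\{p_z>0\}$ is hit with positive probability.
\end{theorem}
\noindent{\bf Proof of Theorems \ref{tfrac} and \ref{tdeg}: } Combine Theorem \ref{main} with Propositions \ref{pfrac} and \ref{pdeg}. \qed

\begin{remark}
\begin{description}
\item
\item{$\bullet$ } Condition (H2) cannot be replaced by the non-degeneracy of each $u(t)$. Add a standard Gaussian vector to a $\frac12$-H\"older Peano curve in the plane. The resulting field satisfies (H1) with $k=Q=2$, and it hits every point with positive probability.
\item{$\bullet$ } The condition $\alpha_1<1$ cannot be dropped either. Let $\xi_0,\dots,\xi_k$ be independent standard Gaussian vectors in $\R^k$. The field $u(t)=\xi_0+\sum_jt_j\xi_j$ on $[0,1]^k$ satisfies (H1) and (H2) with all $\alpha_j=1$ and $Q=k$, and it hits points.
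\item{$\bullet$ } Part i of Theorem \ref{main} uses only two Malliavin derivatives. It applies to any other model for which the two-point estimates are available. Estimates of this type were obtained in \cite{DP} for non-linear fractional heat systems.
\item{$\bullet$ } We do not obtain an upper bound in terms of capacity. We also do not know whether (H1) and (H2) imply the polarity of every set of finite $\mathcal H_{k-Q}$ measure. Our averaging over scales uses the lower bound in (\ref{reg}).
\end{description}
\end{remark}

\end{document}
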